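# Schmidt Analysis of Many-Particle Pure States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many mutually orthogonal product states are needed to expand a pure state of $n$ particles. With $d$ levels per particle, almost every state needs more than half of the $d^{n-1}$ terms that always suffice. For a random state of $n$ qubits the number is $(\tfrac14+o(1))2^n$, while the weighted count given by the Schmidt number $K$ has order $2^n/(\ln n\,\ln\ln n)$.

## Introduction

This paper extends the Schmidt analysis of two-particle entanglement, as reviewed by Eberly [1], to any number of particles. That analysis writes a state as a single sum of orthogonal product states. It then measures entanglement by the number of terms, or by a weighted count of them.

Let us start with $n\ge2$ particles, each with $d\ge2$ levels, and put $D=d^n$. Every normalized state has expansions of the form

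$$|\Psi\rangle=\sum_{s=1}^{r}\sqrt{\lambda_s}\,|v_s\rangle,\qquad |v_s\rangle=|a_{s,1}\rangle\otimes\cdots\otimes|a_{s,n}\rangle,\qquad \langle v_s|v_t\rangle=\delta_{st}.\tag{1}$$

For example, expanding the first $n-1$ particles in fixed bases gives one with at most $d^{n-1}$ terms. Optimizing over all expansions (1), we define

$$R(\Psi)=\min r,\qquad K(\Psi)=\inf\frac{1}{\sum_s\lambda_s^2}.\tag{2}$$

The number $R$ is the orthogonal rank [2]. We extend it to unnormalized vectors by scaling. Entropies of the weights $\lambda_s$ have been minimized over such expansions in [3], and over fixed local bases in [4].

For two particles, (2) gives the usual quantities. The $j$ largest terms of (1) form a vector of Schmidt rank at most $j$. By the Eckart–Young theorem, their total weight is at most that of the $j$ largest Schmidt eigenvalues. The Schmidt expansion therefore majorizes all others, so $R$ is the Schmidt rank and $K=1/\mathrm{Tr}\,\rho_A^2$ is the Schmidt number of [1].

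## A Specific Challenge

Almost every state of four qubits is a sum of four product states [5]. Can these be chosen orthogonal? The difficulty is that each pair of terms may owe its orthogonality to a different particle, and the resulting constraints need not be independent.

Finding the largest orthogonal rank is noted as an open problem in [6]. Upper bounds are discussed in [6,7], and canonical forms in fixed local bases in [8]. For complex states, the general lower bounds known to us come from two sources.

The first is the parameter count that ignores orthogonality. It gives $R\ge d^n/(nd-n+1)$ for almost every state, leaving a gap of order $n$ below $d^{n-1}$. The second is the bound $K\ge1/\max_v|\langle v|\Psi\rangle|^2$, where $v$ runs over product states; this maximum is estimated for random states in [6,9]. For random qubit states it cannot give more than order $2^n/n$, since some computational basis state already has squared overlap of order $n/2^n$.

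We will obtain the following results. "Almost every" and "random" refer to the unitarily invariant measure.

**(A)** For all $n,d\ge2$, almost every state satisfies

$$R>\kappa_d\,d^{n-2}\ge\tfrac12\,d^{n-1},\qquad \kappa_d=\frac{4d-1-\sqrt{8d^2-4d+1}}{2}.\tag{3}$$

**(B)** For qubits, (3) reads $R\ge2^{n-2}+1$. For every $n\ge2$, equality holds on a set of states of positive measure.

**(C)** For a random $n$-qubit state, $R/2^n\to1/4$ in probability.

**(D)** There are constants $c_1,c_2>0$ such that, with probability tending to one, a random $n$-qubit state satisfies

$$\frac{c_1\,2^n}{\ln n\,\ln\ln n}\le K\le\frac{c_2\,2^n}{\ln n\,\ln\ln n}.\tag{4}$$

## Orthogonality in a Single-Particle Space

To prove (A) we bound the dimension of a family of orthogonal product states. Lebl, Shakeel and Wallach found this dimension for complete bases of qubits [10]. We need incomplete sets and arbitrary $d$, and we begin with the constraints on one particle.

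Let $G$ be a graph on the labels $1,\dots,r$. Let $V(G)$ be the real algebraic set of lists of rays $[a_1],\dots,[a_r]$ in $\mathbb C^d$ with $a_s\perp a_t$ for every edge $st$. For a set $T$ of labels, write $T^\perp$ for the orthogonal complement of $\{a_t:t\in T\}$.

Call a point of $V(G)$ *regular* if all dimensions $\dim T^\perp$, and the truth values of all statements $T^\perp\perp T'^\perp$, are constant near it in $V(G)$. These data divide $V(G)$ into finitely many semialgebraic pieces. An irregular point lies in $\overline X\setminus X$ for some piece $X$, and this set has smaller dimension than $X$ [11]. The regular points therefore have the full dimension of $V(G)$.

Fix a regular point. With $N(s)$ the set of neighbors of $s$, the space in which $a_s$ alone can move is

$$A_s=N(s)^\perp .$$

Call an edge $st$ *firm* if $A_s\perp A_t$, and *loose* otherwise. Let $E(s)$ be the set of loose neighbors of $s$, and put $B_s=(N(s)\setminus E(s))^\perp$. We claim that

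$$\dim B_s=\dim A_s+|E(s)|,\qquad B_s\perp B_u\ \text{ for every firm edge } su.\tag{5}$$

The proof uses the motion $a_t\to a_t+\epsilon z$, with $z\in A_t$ and $\epsilon$ small and complex. This motion stays in $V(G)$.

First let $t\in E(s)$, and choose $z\in A_t$ not orthogonal to $A_s$. If $(N(s)\setminus\{t\})^\perp$ were equal to $A_s$, the motion would replace $A_s$ by the smaller space $A_s\cap z^\perp$, contradicting regularity. So there is a vector $y_{st}$ with $\langle a_t|y_{st}\rangle=1$ that is orthogonal to the vectors at all other neighbors of $s$. Hence

$$B_s=A_s\oplus\operatorname{span}\{y_{st}:t\in E(s)\},\tag{6}$$

with the $y_{st}$ linearly independent. This proves the first part of (5). Also, for any $z\in A_t$, each $x\in A_s$ continues to the following vector of the moved space $A_s(\epsilon)$:

$$x(\epsilon)=x-\frac{\bar\epsilon\,\langle z|x\rangle}{1+\bar\epsilon\,\langle z|y_{st}\rangle}\,y_{st}.\tag{7}$$

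Next let $su$ be firm and $t\in E(s)$. Choose $z\in A_t$ and $x\in A_s$ with $\langle z|x\rangle=1$. Any $x'\in A_u$ continues to a vector $x'(\epsilon)=x'+\bar\epsilon x''+O(|\epsilon|^2)$ of $A_u(\epsilon)$. If $ut$ is loose this follows from (7), and otherwise $x'$ can be held fixed. By regularity $su$ remains firm, so

$$0=\langle x(\epsilon)|x'(\epsilon)\rangle=-\epsilon\langle y_{st}|x'\rangle+\bar\epsilon\langle x|x''\rangle+O(|\epsilon|^2).$$

The phase of $\epsilon$ is arbitrary, so $\langle y_{st}|x'\rangle=0$. By (6), $B_s\perp A_u$ for every firm edge, taken in either order.

Finally, repeat the same motion with $x'\in B_u$. This vector stays in $B_u(\epsilon)$. Indeed, $a_t$ enters the definition of $B_u$ only if $ut$ is firm, and then $B_u\perp A_t$ by what we just proved. The relation $A_s\perp B_u$ persists by regularity, so $\langle x(\epsilon)|x'\rangle=0$. This gives $\langle y_{st}|x'\rangle=0$ and completes the proof of (5).

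## Counting Parameters in a Product Space

For $r\le D$, let $\mathcal O_r$ be the set of lists of $r$ mutually orthogonal product rays. Assign each pair of labels to one particle on which that pair is orthogonal. This writes $\mathcal O_r$ as a finite union of sets $V(G_1)\times\cdots\times V(G_n)$, where the graphs $G_i$ partition all pairs.

Take a point that is regular in each factor, and attach a particle index $i$ to the notation above. Put

$$m_{s,i}=\dim B_{s,i},\qquad e_s=\sum_i|E_i(s)|,\qquad \ell_s=\sum_i(d-\dim A_{s,i}).$$

By (5), $\ell_s=e_s+\sum_i(d-m_{s,i})$.

We now combine the volume argument behind Kraft's inequality with the random ordering of Caro and Wei [12]. Order the labels at random, and keep $s$ if it precedes all its loose neighbors. This happens with probability $1/(1+e_s)$. Any two kept labels are joined by a firm edge, so their spaces $\bigotimes_iB_{s,i}$ are orthogonal. The dimensions of these spaces sum to at most $d^n$, and averaging gives

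$$\sum_{s=1}^r\frac1{1+e_s}\prod_{i=1}^n\frac{m_{s,i}}d\le1.\tag{8}$$

To use this, define a strictly increasing function on the nonnegative integers by

$$F\big(h(d-1)+p\big)=(p+1)d^h,\qquad h\ge0,\quad 0\le p\le d-1.$$

It satisfies

$$F(e)\ge1+e,\qquad F(\ell+d-m)\ge\frac dm F(\ell)\quad(1\le m\le d).\tag{9}$$

The first inequality is immediate. For the second, write $\ell=h(d-1)+p$ and $x=p+1$. If $x\le m$, the left side is $d^h(x+d-m)$, and the inequality reduces to $(d-m)(m-x)\ge0$. If $x>m$, the left side is $d^{h+1}(x-m+1)$, and it reduces to $(m-1)(x-m)\ge0$.

Repeated use of (9) gives $F(\ell_s)\ge(1+e_s)\prod_i(d/m_{s,i})$. By (8), some label therefore has

$$\ell_s\ge L(r),\qquad\text{where } L(r)=\min\{\ell:F(\ell)\ge r\}.$$

On the set of regular points where a given label $s$ has this property, delete the $s$th state. This maps into $\mathcal O_{r-1}$. Each fiber lies in the product of the projective spaces of the $A_{s,i}$, which has real dimension $2[n(d-1)-\ell_s]$. The dimension of a semialgebraic set is at most that of its image plus the largest fiber dimension [11], so

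$$\dim\mathcal O_r\le\dim\mathcal O_{r-1}+2[n(d-1)-L(r)].$$

Each term also carries one complex coefficient. The vectors with $R\le r$ thus form a semialgebraic set of real dimension at most $2P(r)$, where

$$P(r)=\sum_{j=1}^r\big[n(d-1)+1-L(j)\big].\tag{10}$$

It remains to evaluate this sum. We have $L(1)=0$, and $L(j)=h(d-1)+p$ when $pd^h<j\le(p+1)d^h$ with $1\le p\le d-1$. The sum $\sum_{j\le d^h}[h(d-1)-L(j)]$ grows by $d^{h+1}(d-1)/2$ when $h$ increases by one, so it equals $d(d^h-1)/2$. With $M=d^{n-2}$ and $r=\kappa M$, where $1\le\kappa\le d$, we obtain

$$P(r)\le\frac{d(M-1)}2+M\left[2d\kappa-\frac{\kappa(\kappa+1)}2\right].\tag{11}$$

For integer $\kappa$ this is an equality. Between integers the left side is linear and the right side is concave.

The right side of (11) increases with $\kappa$ and equals $D-d/2$ at $\kappa=\kappa_d$. Hence the vectors with $R\le\kappa_dM$ have measure zero. Finally, $\kappa_d\ge d/2$ is equivalent to $d(d-2)\ge0$. This proves (A).

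## Qubit States that Reach the Bound

From now on $d=2$. Statement (B) is clear for $n=2$, so let $m=n-2\ge1$. We will expand the first $m$ qubits in bases chosen so that all but one of the remaining two-qubit vectors are products.

To each binary string $w$ of length less than $m$, attach a complex number $z_w$ and the orthonormal basis

$$\frac{|0\rangle+z_w|1\rangle}{\sqrt{1+|z_w|^2}},\qquad \frac{|1\rangle-\bar z_w|0\rangle}{\sqrt{1+|z_w|^2}}.$$

For $x\in\{0,1\}^m$, let $|e_x\rangle$ be the product state whose $i$th factor is member $x_i$ of the basis attached to the prefix $x_{<i}$. These states form an orthonormal basis, so

$$|\Psi\rangle=\sum_x|e_x\rangle\otimes|\chi_x\rangle.$$

Regard each $\chi_x$ as a $2\times2$ matrix, and suppose that

$$\det\chi_x=0\qquad\text{for all }x\ne0.\tag{12}$$

Then these $2^m-1$ vectors need at most one term each, and $\chi_0$ needs at most two Schmidt terms. Thus $R\le2^m+1$.

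With $|x|$ the number of ones in $x$, consider

$$|\Psi_\epsilon\rangle=\sum_x\epsilon^{|x|}\,|x\rangle\otimes|\phi_{|x|}\rangle,\qquad |\phi_h\rangle=(|0\rangle+h|1\rangle)^{\otimes2}.\tag{13}$$

It satisfies (12) at $z=0$. Since $\det(\phi_h+c\,\phi_{h\pm1})=c$, expansion in $z$ gives

$$\epsilon^{1-2|x|}\det\chi_x=-\sum_{i:\,x_i=1}z_{x_{<i}}+\epsilon^2\sum_{i:\,x_i=0}\bar z_{x_{<i}}+O(\|z\|^2).\tag{14}$$

Every $x\ne0$ can be written uniquely as $w10\cdots0$. The first sum in (14) then contains $z_w$, and otherwise only variables attached to shorter strings. This part of the linearization is triangular and invertible. The whole real-linear map is therefore invertible for small $\epsilon>0$.

By the implicit function theorem, (12) has a solution for every vector near $\Psi_\epsilon$. Together with (A), this proves (B).

## Number of Terms for a Random State

Write a random state as $g/\|g\|$, where the amplitudes $g_x$, $x\in\{0,1\}^n$, are independent standard complex Gaussians. With probability tending to one, $D/2\le\|g\|^2\le2D$.

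A *$k$-cube* is a set of $q=2^k$ strings obtained by fixing $n-k$ bits. A vector supported on it is a $k$-qubit vector multiplied by fixed basis states. Expansions on disjoint cubes are automatically orthogonal to each other.

Fix $k\ge3$, and let $U\subset\mathbb C^q$ be the interior of the set of $k$-qubit vectors with $R\le q/4+1$. It is invariant under nonzero scalings and local unitaries. It contains the $k$-qubit vectors (13) for small $\epsilon>0$, and these tend to $|0\cdots0\rangle$. Applying Hadamard transformations shows that $(1,\dots,1)$ lies in the closure of $U$.

Choose $\lfloor n/k\rfloor$ disjoint groups of $k$ qubits. In round $t$, examine the cubes whose free bits form group $t$. Select each one that contains no previously used string and whose amplitude vector lies in $U$.

Let $f_t$ be the subprobability density of $g_x$ on the event that $x$ is unused after round $t$. It does not depend on $n$, and by symmetry under bit flips it does not depend on $x$. The status of $x$ involves only the amplitudes of strings that agree with $x$ outside the first $t$ groups. The $q$ strings of a cube examined in the next round thus have independent histories, and

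$$\int f_t-\int f_{t+1}=\int_U f_t^{\otimes q}.$$

The densities decrease to a limit $f$, so $\int_Uf^{\otimes q}=0$.

A Steinhaus-type argument shows that $f=0$ almost everywhere. Otherwise $f>0$ on a bounded set $A\subset\mathbb C$ of positive area, and $A^q\cap U$ has measure zero. Rotations and dilations act continuously on $L^1(\mathbb C)$. Hence $\bigcap_yw_y^{-1}A$ has positive area for every $w\in\mathbb C^q$ close enough to $(1,\dots,1)$. It follows that

$$\{(\zeta,w)\in\mathbb C\times U:\ \zeta w\in A^q\}$$

has positive measure. But its section at each $\zeta\ne0$ is the null set $\zeta^{-1}(A^q\cap U)$, contradicting Fubini's theorem.

Use at most $q/4+1$ terms for each selected cube, and one for each unused string. The expected fraction of unused strings tends to zero, so

$$\limsup_{n\to\infty}\ \mathbb E[R]/D\le\tfrac14+2^{-k}.$$

Here $k$ is arbitrary, and $R/D>1/4$ almost surely by (A). Markov's inequality applied to $R/D-1/4$ proves (C).

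## Lower Bound on the Schmidt Number

We must control all expansions (1) at once. We do this by rounding the product states to a finite alphabet and counting the possibilities. All implied constants are absolute, and $n$ is large.

Choose $O(n^4)$ orthonormal qubit bases such that every basis is within distance $n^{-2}$ of one of them, up to phases. A *letter* $(b,\pm)$ names a member of a chosen basis $b$. A *word* of $n$ letters names a product state. Two words *clash* if, at some position, they have the same basis and opposite signs.

Round the two rays of each qubit basis together. Then orthogonal product states become pairwise clashing words, which are again orthogonal. Let $W$ be $n$ times the number of letters, so that $\ln W=O(\ln n)$.

We first show that any large set of words contains many non-clashing pairs. Assign independent random signs to all pairs (position, basis). Each word agrees with the assignment with probability $1/D$. Clashing words never both agree, while non-clashing words at Hamming distance $h$ both agree with probability $2^{-h}/D$.

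For a set of $N$ words, the number that agree has mean $N/D$ and hence second moment at least $N^2/D^2$. So some word $u$ in the set has

$$\sum_{v\text{ not clashing with }u}2^{-h(u,v)}\ge N/D.$$

At most $W^k$ words lie within distance $k$ of $u$. If $N\ge N_k:=2DW^k$, they contribute at most $N/2D$. Then $u$ fails to clash with at least $2^kN/D$ words of the set.

We turn this into a count by the maximum-degree method of Kleitman and Winston [13]. Fix $1\le j\le D$ and put

$$k_j=\lceil\log_2(D\ln n/j)\rceil,\qquad z=j/N_{k_j}\le1.$$

Let $\delta_N=1$ for $N\le N_{k_j}$, and $\delta_N=2^kN/D$ for $N_k<N\le N_{k+1}$ with $k\ge k_j$. Every set of $N$ words has a member that fails to clash with at least $\delta_N$ members, itself included. Since $\delta_N$ is nondecreasing, the numbers

$$\theta_N=\ln(1+z\delta_N)/\delta_N$$

are nonincreasing.

For a set $X$ of $N$ words, let $Z(X)$ be the sum of $z^{|S|}$ over its pairwise clashing subsets $S$. We claim that

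$$Z(X)\le\exp(\theta_1+\cdots+\theta_N).\tag{15}$$

Choose the member $u$ just described. Then $Z(X)=Z(X\setminus\{u\})+zZ(X')$, where $X'$ consists of the at most $N-\delta_N$ words clashing with $u$. Write $\theta=\theta_N$ and $\delta=\delta_N$. By induction, the ratio of the left side of (15) to the right side is at most

$$e^{-\theta}+ze^{-\delta\theta}=e^{-\theta}+\frac{1-e^{-\delta\theta}}{\delta}\le1,$$

by Bernoulli's inequality. This proves (15).

In the range $N_k<N\le N_{k+1}$ we have $\delta_N\le(2W)^{k+1}$ and $\sum1/N\le\ln W$. For the set of all words, therefore,

$$\ln Z\le j+\sum_{k\ge k_j}D2^{-k}\ln W\,\ln\!\big(1+(2W)^{k+1}\big)=O(jk_j\ln n).$$

The last step uses $D2^{-k_j}\le j/\ln n$. Since $\ln(1/z)=O(k_j\ln n)$, the number of pairwise clashing sets of size $j$ is at most

$$z^{-j}Z=\exp[O(jk_j\ln n)].\tag{16}$$

For each such set $S$, the quantity $\sum_{u\in S}|\langle u|g\rangle|^2$ is a sum of $j$ independent exponential variables of mean one. It exceeds $\tau$ with probability at most $2^je^{-\tau/2}$. By (16) and a union bound, there is a constant $C$ such that

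$$\sum_{u\in S}|\langle u|g\rangle|^2\le Cjk_j\ln n\qquad\text{for all }j\text{ and all such }S,\tag{17}$$

except with probability at most $\sum_{j\ge1}n^{-j}$.

To remove the rounding, let $\Lambda$ be the largest value of $|\langle v|g\rangle|$ over unit product vectors. Rounding one factor changes an overlap by at most $\Lambda/n^2$, so rounding all factors changes it by at most $\Lambda/n$. The case $j=1$ of (17) then gives $\Lambda=O(\sqrt{n\ln n})$. Each rounding error is thus less than one, and (17) holds for all orthonormal product sets, with a larger $C$.

Order the weights of any expansion (1) decreasingly, padding with zeros. We have shown that $\lambda_j=O(k_j\ln n/D)$. Put $\omega=\ln n\ln\ln n$ and $J=\lceil D/\omega\rceil$. For $j\le J$ we have $k_j=O(\ln\ln n+\ln(J/j))$, and $\sum_{j\le J}\ln^2(J/j)\le2J$. Consequently

$$\sum_j\lambda_j^2\le\sum_{j\le J}\lambda_j^2+\lambda_J=O(\omega/D),$$

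which is the lower bound in (4).

## Upper Bound on the Schmidt Number

To obtain large weights, we look for disjoint cubes on which the amplitudes add constructively. Call a string $x$ *marked* if $\operatorname{Re}g_x\ge1$. Strings are marked independently with a fixed probability $p>0$.

Let $k$ be the largest integer with $(e/p)^{2^k}\le n^{k/2}$, and put $q=2^k$. Then $q=\Theta(\ln n\ln\ln n)$. Since $2^l/l$ is nondecreasing on the positive integers,

$$(e/p)^{2^l}\le n^{l/2}\qquad(1\le l\le k).\tag{18}$$

We select disjoint marked $k$-cubes by a continuous-time version of Rödl's nibble, discarding extra strings to equalize survival rates as in [14]. At time zero the *live* strings are the marked ones, and a cube is live if all its strings are. For $0\le t\le1$, put

$$\alpha=pe^{-t},\qquad \Delta=\binom nk\alpha^{q-1}.$$

Let $\deg(x)$ count the live cubes containing $x$, and $\deg(x,y)$ those containing both $x$ and $y$. A live cube is *eligible* if

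$$\deg(x)\le2\Delta,\qquad \deg(x,y)\le n^{-1/4}\Delta\tag{19}$$

for all its strings $x\ne y$. Select each eligible cube at rate $1/(2\Delta)$ and remove its strings. This removes any one string at rate at most one. Also discard each live string individually, at the rate that brings its total removal rate to exactly one.

Two given strings are removed together at rate at most $n^{-1/4}$. A live set $S$ therefore loses a member at a rate between $|S|-|S|^2n^{-1/4}$ and $|S|$. Integrating, we find for $|S|\le3q$ that

$$\Pr(S\text{ is live at time }t)=\alpha^{|S|}\,(1+O(\eta)),\qquad \eta=q^2n^{-1/4}.\tag{20}$$

We next check that a live cube is very likely to be eligible. Fix a cube $Q$ and a string $x\in Q$. Choose a cube through $x$ uniformly, and let $l$ be the number of its free directions that lie in a prescribed set of at most $2k$ directions. Each value $l\ge1$ has probability at most $(2k^2/n)^l$. By (18),

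$$\mathbb E\big[\alpha^{1-2^l}\mathbf 1_{l\ge1}\big]=O(k^2n^{-1/2}),\qquad 1\le\mathbb E\big[\alpha^{1-2^l}\big]\le1+O(k^2n^{-1/2}).\tag{21}$$

A cube $Q'$ through $x$ that shares $l$ directions with $Q$ adds $q-2^l$ strings to it. A further cube $Q''$ through $x$, with $l'$ directions among those of $Q$ and $Q'$, adds at least $q-2^{l'}$ more. Conditional on $Q$ being live, (20) and (21) thus give

$$\mathbb E\deg(x)=(1+O(\eta))\Delta,\qquad \mathbb E\deg(x)^2\le(1+O(\eta))\Delta^2.$$

Any cube containing both $x$ and another string $y\in Q$ has $l\ge1$. Under the same conditioning,

$$\mathbb E\deg(x,y)=O(k^2n^{-1/2})\Delta.$$

By the Chebyshev and Markov inequalities, (19) fails somewhere on $Q$ with conditional probability $O(q\eta+q^2k^2n^{-1/4})=o(1)$, uniformly in $t$.

There are $\binom nkD/q$ cubes, so for large $n$ the expected number selected is

$$(1-o(1))\int_0^1\binom nk\frac Dq\,\frac{\alpha^q}{2\Delta}\,dt=(1-o(1))\frac{p(1-e^{-1})D}{2q}\ge\frac{pD}{4q}.$$

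Let $Y$ be the largest number of disjoint, fully marked cubes. Then $\mathbb EY\ge pD/(4q)$. Changing one mark changes $Y$ by at most one, so the Efron–Stein inequality gives $\operatorname{Var}Y\le D$. Hence $Y\ge pD/(8q)$ with probability tending to one.

On each of these $Y$ cubes, use the basis $(|0\rangle\pm|1\rangle)/\sqrt2$ for every free qubit. Use computational basis states for the remaining strings. The result is an orthonormal product basis, and the uniform superposition on each chosen cube has weight at least $q/\|g\|^2\ge q/(2D)$. Therefore

$$\sum_s\lambda_s^2\ge\frac{pD}{8q}\left(\frac q{2D}\right)^2=\frac{pq}{32D}.$$

This is the upper bound in (4), and it completes the proof of (D).

## The Original Example Revisited

For four qubits and four terms, (10) gives $P(4)=5+4+3+3=15$, one fewer than the 16 complex amplitudes. Four orthogonal product states therefore almost never suffice, while five suffice on an open set.

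Six always do. For three qubits, the determinant of the two-qubit vector $\langle a|\Psi\rangle$ is a quadratic form in $\langle a|$, so it vanishes for some state $a$ of the first qubit. Expanding in $a$ and $a^\perp$ gives $R\le3$. Expanding any further qubits in fixed bases gives $R\le3\cdot2^{n-3}$ for all $n\ge3$.

The cost of orthogonality grows with $n$. For twenty qubits, almost every state is a sum of $\lceil2^{20}/21\rceil=49{,}933$ unrestricted product states [5], but needs at least $262{,}145$ orthogonal ones.

## Summary

We have determined the typical and the largest orthogonal rank of $n$ particles with $d$ levels to within a factor of two, for all $n$ and $d$. For qubits, the smallest value occurring with positive probability is exactly $2^{n-2}+1$, and random states attain it asymptotically. Their Schmidt number $K$ is smaller by a factor of order $\ln n\ln\ln n$, so the weighted and unweighted counts have different orders of growth.

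Some constants remain undetermined: the optimal one in (3) for $d\ge3$, where our bound has $\kappa_d/d\to2-\sqrt2$, and those in (4). The exact maximum of $R$ for $n\ge4$ qubits, which lies between $2^{n-2}+1$ and $3\cdot2^{n-3}$, is also left open.
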